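# Every convex body shrinks to a round point under the $Q_k$ flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the flow by $Q_k=\sigma_k/\sigma_{k-1}$ starting from an arbitrary convex body in $\mathbb R^{n+1}$. A face of codimension $c<k$ moves by the $Q_{k-c}$ flow until it disappears, and all other faces disappear at once. The rest of the hypersurface is immediately smooth and strictly convex. The last face disappears strictly before the body does, and the body then shrinks to a round point. This answers three questions of Caputo, Daskalopoulos and Sesum. We also extend their short-time regularity theorem for flat sides to the whole lifetime of the flat side.

## 1. Introduction

Let $2\le k\le n$. We study convex hypersurfaces in $\mathbb R^{n+1}$ moving by
$$\partial_tX=-Q_k(\kappa)\,\nu,\qquad Q_k=\sigma_k/\sigma_{k-1}.\tag{1.1}$$
Here $\nu$ is the outer normal, $\kappa$ is the vector of principal curvatures, and $\sigma_j$ is the $j$-th elementary symmetric polynomial. The case $k=n$ is the harmonic mean curvature flow.

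A *convex body* is a compact convex set with nonempty interior. It is *regular* if its boundary is smooth with positive principal curvatures. A *face* of $K$ is a nonempty convex subset $F$ containing every segment of $K$ whose relative interior meets $F$. Codimensions are taken in $\mathbb R^{n+1}$, so a flat side is a face of codimension one.

### Known results

Andrews [A] proved that regular bodies shrink to round points under (1.1). Dieter [Di] treated smooth weakly convex hypersurfaces with $\sigma_{k-1}>0$, which become regular immediately.

Caputo, Daskalopoulos and Sesum [CDS], extending [CD] for $n=k=2$, proved two theorems. First, a $C^{1,1}$ convex hypersurface $\Sigma_0$ has a unique viscosity evolution $\Sigma_t$, which is $C^{1,1}$ until the enclosed volume vanishes. Second, a smooth nondegenerate flat side on an otherwise smooth, strictly convex hypersurface stays smooth and nondegenerate for a short time, during which its boundary moves by the $Q_{k-1}$ flow. They asked:

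1. Is $\Sigma_t\setminus\Sigma_0$ always strictly convex?
2. Does $\Sigma_t$ become strictly convex before extinction?
3. Does $\Sigma_t$ always shrink to a point?

(The arXiv version also states the last property as a proposition, without proof.)

Andrews, McCoy and Zheng [AMZ] proved existence and uniqueness from arbitrary convex bodies for a wide class of speeds. They showed that for some speeds of degree one, weakly convex bodies can collapse to segments or discs. Their smoothing theorems concern speeds for which flat sides move at once, which excludes (1.1). To my knowledge, the three questions and the long-time regularity of the interface have remained open.

### New results

**Theorem A.** *Let $K\subset\mathbb R^{n+1}$ be any convex body. Let $K_t$ be the viscosity solution of (1.1) starting from $K$, and let $T$ be its extinction time.*

*(a) Let $F$ be a face of codimension $c\ge1$. If $c\ge k$, then $K_t\cap F=\emptyset$ for all $t>0$, and we put $T(F)=0$. If $c<k$, then for all $t\geq 0$ the set $K_t\cap F$ is the viscosity solution of the $Q_{k-c}$ flow starting from $F$ in its affine hull. We write $T(F)>0$ for the extinction time of that flow.*

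*(b) For $0<t<T$, the hypersurfaces $\partial K_t\setminus\partial K$ form a smooth solution of (1.1) with positive principal curvatures. At each point of $\partial K_t\cap\partial K$, the bodies $K_t$ and $K$ have the same normal cone.*

*(c) The maximum $T_*=\max\{T(F):F\neq K\text{ a face of }K\}$ is attained, and $T_*<T$. The body $K_t$ is regular for $T_*<t<T$, and is not strictly convex for $0\le t<T_*$.*

*(d) There is a point $p$ such that $(\partial K_t-p)/\sqrt{T-t}$ converges smoothly, as $t\to T$, to the sphere of radius $\sqrt{2(n-k+1)/k}$ centred at the origin.*

All three questions therefore have affirmative answers, with no regularity assumption on $K$. The waiting time $T_*$ is exact. For $n=k=2$ it equals $a/2\pi$, where $a$ is the largest area of a flat side.

By (a) and (b), $\partial K_t$ is $C^1$ for $0<t<T$ if $k=2$ or if $\partial K$ is $C^1$. For $k\ge3$, a polytope keeps ridges with their original dihedral angles for a positive time. Section 7 gives, for every $k$, a solution that is $C^1$ but not $C^{1,\alpha}$ for any $\alpha>0$ when $0<t<T_*$.

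Now suppose that $K\subset\{x_{n+1}\ge0\}$ and that $F=K\cap\{x_{n+1}=0\}$ is a flat side. Following [CDS], call $F$ *smooth and nondegenerate* if the following hold. The interface $\Gamma=\partial F$ is smooth. Near $F$, the boundary $\partial K$ is the graph of a function $u$ over a neighbourhood of $F$ in $\mathbb R^n$. The pressure $g=\sqrt u$ is smooth up to $\Gamma$ from outside, and
$$|Dg|>0,\qquad D^2g|_{T\Gamma}>0\qquad\text{on }\Gamma.\tag{$\star$}$$

**Theorem B.** *If $F$ is a smooth nondegenerate flat side of a convex body $K$, then $K_t\cap F$ is a smooth nondegenerate flat side of $K_t$ for every $0<t<T(F)$. On this interval the pressure is smooth in $(x,t)$ up to the interface. Condition $(\star)$ holds uniformly on $[0,\tau]$ for each $\tau<T(F)$.*

Nothing is assumed about $K$ away from $F$.

### Method and credit

Written for the support function, (1.1) takes a form that does not depend on the dimension. This leads to (a). Related roles of lower-dimensional flows appear in Larsson–Ruf [LR] and Choi–Hung [CH].

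The main step is a curvature estimate that does not depend on the initial curvature. In coordinates given by a parallel hypersurface, the linearized flow is uniformly parabolic wherever the speed is bounded above and below. The inscribed radius and the enclosing ball curvature are supersolutions, so the weak Harnack inequality spreads their positivity.

Passing to a parallel hypersurface is a geometric form of the Legendre–Lewy transform, used for instance in [MSY]. Weak Harnack inequalities for Hessian eigenvalues appear in [SW]. The differential inequalities for ball curvatures come from [ALM, B, BH, AL]. For elliptic Hessian quotient equations, interior estimates were recently obtained in [LW, DZ]; we do not use them.

## 2. Preliminaries

Throughout, $m=n-k+1$. For a symmetric matrix $P$, the symbol $Q_j(P)$ means $Q_j$ of its eigenvalues. We write $a\simeq b$ if $a/b$ lies between positive dimensional constants.

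### 2.1. Algebra

The functions $Q_j$ are concave and inverse-concave on the positive cone [A, §2].

**Lemma 2.1.** *If $\lambda_1\ge\lambda_2\ge\dots>0$, then*
$$Q_j\simeq\lambda_j,\qquad \partial_iQ_j\simeq(1+\lambda_i/Q_j)^{-2},\qquad \partial_iQ_j\le1.$$

*Proof.* We have $\sigma_j\simeq\lambda_1\cdots\lambda_j$, which gives the first claim. Let a prime denote omission of $\lambda_i$. Then
$$\partial_iQ_j=\big((\sigma'_{j-1})^2-\sigma_j'\sigma'_{j-2}\big)/\sigma_{j-1}^2.$$
Newton's inequality gives $0\le\sigma_j'\sigma'_{j-2}\le\frac{j-1}{j}(\sigma'_{j-1})^2$. Finally, $\sigma'_{j-1}/\sigma_{j-1}$ is at most $1$ and is comparable to $\min(1,\lambda_j/\lambda_i)$. ∎

By continuity, if $P,P'\ge0$ and $P$ has rank at least $m$, then
$$0<Q_m(P)\le Q_m(P+P')\le Q_m(P)+\operatorname{tr}P'.\tag{2.1}$$

### 2.2. Smooth solutions

In each space $\mathbb R^N$ with $N\ge m+1$, "the flow" will mean the $Q_{N-m}$ flow. For $N=n+1$ this is (1.1). For $N=m+1$ it is mean curvature flow.

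A regular body $M$ has a smooth evolution $M_t$ through regular bodies, and shrinks to a round point at a finite time $T(M)$. This is [A, Theorem 1.1], or [GH] when $N=2$. Let $M_{T(M)}$ be the final point, and put $M_t=\emptyset$ afterwards. By the comparison principle, $M\subset\operatorname{int}M'$ implies $T(M)<T(M')$ and $M_t\subset\operatorname{int}M'_t$.

Let $h(z,t)=\max_{x\in M_t}\langle x,z\rangle$ for $z\in\mathbb R^N$. The eigenvalues of $D^2h$ are $0$ and the numbers $1/(|z|\kappa_i)$. So the flow is
$$h_t=-\frac1{Q_m(D^2h)}\qquad\text{on }\mathbb R^N\setminus\{0\}.\tag{2.2}$$
Adding zero eigenvalues does not change $Q_m$. This is the sense in which (2.2) is independent of $N$.

In the normal parametrization, let $W$ be the Weingarten map, $f=Q_{N-m}$, and $V=f(W)$ the speed. In an orthonormal principal frame $e_i$, put
$$f^i=\partial f/\partial\kappa_i,\qquad \Box=\partial_t-\sum_if^i\nabla_i\nabla_i,\qquad A=\sum_if^i\kappa_i^2 .$$
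Lemma 2.1 gives
$$f^i\simeq(1+\kappa_i/V)^{-2},\qquad A\simeq V^2.\tag{2.3}$$
For any fixed point $p$, the standard evolution equations are
$$\begin{gathered}\Box X=0,\qquad\Box\nu=A\nu,\qquad\Box V=AV,\\ \Box\langle X-p,\nu\rangle=A\langle X-p,\nu\rangle-2V,\qquad(\Box W)_{ij}=AW_{ij}+\ddot f(\nabla_iW,\nabla_jW).\end{gathered}\tag{2.4}$$
As in [CDS], the function $\langle X-p,\nu\rangle+2tV$ solves $\Box w=Aw$. It therefore stays nonnegative if $p\in M$. Taking the infimum over $p\in M$ gives
$$2tV\ge h(\nu,0)-h(\nu,t).\tag{2.5}$$

We also need Tso's estimate [T]. If $B_{2r}\subset M_t\subset B_R$ for $0\le t\le t_1$, then
$$V\le C(N,r,R)(1+t^{-1/2})\qquad(0<t\le t_1).\tag{2.6}$$
Indeed, at a spatial maximum of $\Phi=V/(\langle X,\nu\rangle-r)$, equations (2.3) and (2.4) give $\Phi_t\le2\Phi^2-cr^2\Phi^3$.

### 2.3. The flow of a compact convex set

For a nonempty compact convex set $K\subset\mathbb R^N$, possibly with empty interior, define
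$$K_t=\bigcap\{M_t:\ M\text{ regular},\ K\subset\operatorname{int}M\}.$$
Then $K_t=\bigcap_jM^j_t$ for every *approximating sequence*, meaning regular bodies with $M^{j+1}\subset\operatorname{int}M^j$ and $\bigcap_j M^j=K$. Using dilates as approximations shows that this is the classical flow when $K$ is regular.

The sets $K_t$ decrease in $t$ and increase with $K$. The construction commutes with rigid motions and parabolic scaling. By compactness it also commutes with decreasing intersections, and hence
$$(K_s)_t=K_{s+t}.$$
Moreover $K_t=\bigcap_{s<t}K_s$ for $t>0$, since this holds for regular bodies. Thus $K_t\ne\emptyset$ exactly on a closed interval $[0,T(K)]$. Inserting two nested regular bodies between $K$ and $K'$ shows that
$$K\subset\operatorname{int}K'\quad\Longrightarrow\quad T(K)<T(K').\tag{2.7}$$

Inequality (2.5) says that $(h(\nu,0)-h(\nu,t))/\sqrt t$ is nondecreasing. Passing to the limit gives
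$$K_s\supset\big(1-\sqrt{s/t}\,\big)K+\sqrt{s/t}\;K_t\qquad(0\le s<t\le T(K)).\tag{2.8}$$
So $\dim K_s=\dim K$ for $s<T(K)$. Applied from any starting time, (2.8) also gives right continuity of $t\mapsto K_t$ in the Hausdorff metric. The support function $h$ of $K_t$ is therefore continuous on $\mathbb S^{N-1}\times[0,T(K)]$. By Dini's theorem, the support functions $h^j$ of $M^j_t$ converge to it uniformly there.

For a convex body, $K_t$ is the viscosity solution of [CDS, AMZ]. It obeys the comparison principle with regular bodies. Conversely, if $0\in\operatorname{int}K$, any viscosity solution starting from $K$ lies between $\lambda K_{t/\lambda^2}$ and $K_t$ for all $\lambda\in(0,1)$. By (2.7) and (2.8), $T(K)$ is the first time at which the volume vanishes.

## 3. The evolution of faces

**Proposition 3.1.** *Let $N\ge m+2$. Let $K\subset\{x_N\ge0\}\subset\mathbb R^N$ be compact and convex, let $H=\{x_N=0\}$, and suppose $F=K\cap H\neq\emptyset$. Let $F^H_t$ be the flow of $F$ within $H$. Then $K_t\cap H=F^H_t$ for all $t\ge0$.*

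*Proof.* Write $z=(z',-\zeta)$. If $L$ is a regular body of $H$, the support function $h_L(z',t)$ of its flow in $H$ solves (2.2) in $\mathbb R^N$ wherever $z'\ne0$.

*Step 1: $F_t^H\subset K_t$.* Let $M$ be regular with $K\subset\operatorname{int}M$. Choose a regular body $L$ of $H$ with $F\subset\operatorname{int}_HL$ and $L\subset\operatorname{int}M$. While both flows are smooth, set
$$\delta(t)=\min_{|z|=1}\big(h_M(z,t)-h_L(z',t)\big),$$
so that $\delta(0)>0$. At a minimum point, the smooth function $h_M-\delta|z|$ touches the convex function $h_L$ from above. So $h_L$ is differentiable there, which forces $z'\ne0$.

If $\delta\ge0$, then $D^2h_L\le D^2h_M$ at that point, and hence $\partial_t(h_M-h_L)\ge0$. Thus $\delta$ is nondecreasing. It follows that $T(L)<T(M)$ and $F^H_t\subset L_t\subset M_t$ for all $t$. Now intersect over $M$.

*Step 2: if $L$ is regular in $H$ and $F\subset\operatorname{int}_HL$, then $K_t\cap H\subset L_t$ for $t<T(L)$.* Fix $\tau<T(L)$; we may assume $\tau\le T(K)$. For $\zeta>0$ and $0\le t\le\tau$, put
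$$b=|z'|^2/\zeta,\qquad\psi=h_L(z',t)+ae^{\Lambda t}b,\qquad a\ge1,\ \Lambda>0.$$
The function $b$ is convex and homogeneous of degree one. On $|z'|=1$ we have $Q_m(D^2h_L)\ge c>0$ and $\Delta b=2(N-1)/\zeta+2/\zeta^3$. By (2.1),
$$\frac1{Q_m(D^2h_L)}-\frac1{Q_m(D^2\psi)}\le\min\Big\{\frac1c,\frac{ae^{\Lambda t}\Delta b}{c^2}\Big\}\le\frac{Cae^{\Lambda t}}\zeta,$$
where $C$ depends only on $c$ and $N$. (Use the first bound for $\zeta\le1$ and the second for $\zeta\ge1$.) Taking $\Lambda>C$ and using homogeneity, we get
$$\psi_t>-1/Q_m(D^2\psi)\qquad\text{for }z'\ne0.\tag{3.1}$$

For unit vectors $\omega\in H$, the function $h(\omega,-\zeta,0)$ is bounded for $\zeta\ge 0$ and decreases to $h_F(\omega)$ as $\zeta\to\infty$. The convergence is uniform by Dini's theorem, and $h_F<h_L(\cdot,0)$. Hence $h(\cdot,0)\le\psi(\cdot,0)$ if $a$ is large.

Fix $\varepsilon>0$ and work on the hemisphere $\{|z|=1,\ \zeta>0\}$. There $\psi\to+\infty$ uniformly at the equator. So for large $j$ we have $h^j<\psi+\varepsilon\zeta$ at $t=0$. A first contact cannot occur at $z'=0$, where the right side is constant in time and $h^j$ decreases. It cannot occur elsewhere, by (3.1). Letting $j\to\infty$ and then $\varepsilon\to0$ gives $h\le\psi$.

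For $x\in K_t\cap H$ this says $\langle x,\omega\rangle\le h_L(\omega,t)+ae^{\Lambda t}/\zeta$. Letting $\zeta\to\infty$ gives $x\in L_t$.

*Step 3.* Let $t_0$ be the extinction time of $F^H_t$. Every $L$ in Step 2 has $T(L)>t_0$, so the proposition holds for $t\le t_0$.

Suppose that $x\in K_{t_0+2s}\cap H$ for some $s>0$. Choose $L$ as in Step 2 with $T(L)<t_0+s$. Since $L_t$ shrinks to a point, $K_{t_0+s}\cap H=\{x\}$. Take a unit ball $L'$ of $H$ with $x$ in its interior, so close to the boundary that $x\notin L'_{s'}$ for some $s'<\min(s,T(L'))$. Step 2 applied to $K_{t_0+s}$ and $L'$ gives $x\notin K_{t_0+s+s'}$, a contradiction. ∎

Taking $K\subset H$ shows that the flow of a set does not depend on the ambient affine space, provided that space has dimension at least $m+1$. We may therefore enlarge the ambient space, and conclude that $K_t\cap F=F_t$ for every exposed face $F$ of every compact convex set $K$.

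Every proper face is a face of a proper exposed face. Induction on $\dim K$ now gives
$$K_t\cap F=F_t\qquad\text{for every face }F\text{ of }K\text{ and every }t\ge0.\tag{3.2}$$

**Proof of Theorem A(a).** If $c<k$, then $\dim F=n+1-c\ge m+1$. So $F_t$ can be computed in the affine hull of $F$, where the speed is $Q_{n+1-c-m}=Q_{k-c}$.

If $c\ge k$, then $\dim F\le m$. Place $F$ in $\mathbb R^{m+1}$, where the flow is mean curvature flow. The projection of $F$ to a suitable $2$-plane lies in a segment. Hence $F\subset\operatorname{int}(E\times\mathbb R^{m-1})$ for regular planar bodies $E$ of arbitrarily small area. The cylinder $\partial E_t\times\mathbb R^{m-1}$, with $E_t$ moving by curve shortening, is a mean curvature flow that vanishes at time $|E|/2\pi$. By comparison, $T(F)=0$. ∎

## 4. Inscribed and enclosing balls

From now on $N=n+1$. For a regular body and a boundary point $X$ with normal $\nu$, set
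$$\frac1{\underline r}=\sup_{X'\ne X}\frac{2\langle X-X',\nu\rangle}{|X-X'|^2},\qquad\underline\kappa=\inf_{X'\ne X}\frac{2\langle X-X',\nu\rangle}{|X-X'|^2},$$
where $X'$ ranges over the boundary. Thus $\underline r$ is the radius of the largest inscribed ball touching at $X$, and $1/\underline\kappa$ is the radius of the smallest enclosing ball touching there. In particular,
$$\underline\kappa\le\kappa_i\le1/\underline r.\tag{4.1}$$
The quotient extends continuously when the diagonal $X'=X$ is replaced by the unit tangent bundle [ALM]. So both functions are continuous along a smooth flow, and each extremum is either attained at some $X'\ne X$ or equal to a principal curvature.

**Lemma 4.1.** *Along the flow of a regular body, in the viscosity sense,*
$$\Box\underline\kappa\ge A\underline\kappa,\qquad\Box\underline r\ge-A\underline r.$$

*Proof.* The first inequality is [AL, Proposition 2.1], which holds for every monotone, inverse-concave speed that is homogeneous of degree one. The second is a form of Brendle's inequality [B, BH]. We prove it for completeness.

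Let a smooth function $\phi>0$ touch $\underline r$ from below at $(x_0,t_0)$. Order the curvatures there so that $\kappa_1$ is the largest.

*Case 1: the inscribed ball also touches at $y_0\ne x_0$.* Put $v=X(y,t)-X(x,t)$. The function
$$Z(x,y,t)=\tfrac12|v|^2+\phi(x,t)\langle v,\nu(x,t)\rangle$$
is nonnegative and vanishes at $(x_0,y_0,t_0)$. At this point write $d=|v|$, $w=v/d$ and $w_i=\langle w,e_i\rangle$. Then $\langle v,\nu\rangle=-d^2/2\phi$ and $v+\phi\nu=\phi\,\nu(y_0)$. The reflected vectors $e_i'=e_i-2w_iw$ form an orthonormal tangent frame at $y_0$.

Let $\partial_i$ denote differentiation along the product geodesic with velocity $(e_i,e_i')$, and put $\widehat\Box=\partial_t-\sum f^i\partial_i^2$, with $f^i$ evaluated at $x_0$. Then $\widehat\Box v=\beta\,\nu(y_0)$, where
$$\beta=\sum_if^i\langle W(y_0)e_i',e_i'\rangle-V(y_0)\ge0$$
by concavity and homogeneity of $f$. We also have
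$$\partial_iv=-2w_iw,\qquad\partial_i\langle v,\nu\rangle=\frac{d\,w_i}\phi(1+\phi\kappa_i),\qquad\nabla_i\phi=-\frac{2\phi w_i}d(1-\phi\kappa_i).$$
The last identity is the condition $\nabla_xZ=0$. Using (2.4),
$$\begin{aligned}0\ge\widehat\Box Z&=\beta\phi+\langle v,\nu\rangle(\Box\phi+A\phi)-\sum_if^i\Big(|\partial_iv|^2+2\phi\kappa_i\langle\partial_iv,e_i\rangle+2\nabla_i\phi\,\partial_i\langle v,\nu\rangle\Big)\\&=\beta\phi-\frac{d^2}{2\phi}(\Box\phi+A\phi)+4\sum_if^iw_i^2\,\phi\kappa_i(1-\phi\kappa_i).\end{aligned}$$
Since $0<\phi\kappa_i\le1$, it follows that $\Box\phi+A\phi\ge0$.

*Case 2: $\phi=1/\kappa_1$ at $(x_0,t_0)$.* Put $\mu=1/\phi$, $\mu_p=\nabla_p\mu$ and $J=\{p:\kappa_p<\kappa_1\}$. The tensor $P=\mu I-W$ is nonnegative, and $Pe_p=0$ at our point for $p\notin J$. Hence $\mu_p=\nabla_pW_{11}=\nabla_1W_{1p}$ for all $p$, and $\mu_p=\nabla_pW_{pp}$ for $p\notin J$.

For $p\notin J$, Taylor expansion gives
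$$0\le Z(x_0,\exp_{x_0}(se_p),t_0)=-\tfrac16\phi\,\nabla_pW_{pp}\,s^3+O(s^4).$$
Thus $\mu_p=0$ for $p\notin J$.

Extend $e_1$ to a vector field $\xi$ such that, at our point,
$$\nabla_1\xi=\sum_{p\in J}\frac{\mu_p\,e_p}{\kappa_1-\kappa_p},\qquad\nabla_i\xi=0\quad(i>1).$$
The function $\langle P\xi,\xi\rangle$ has a zero minimum there, so
$$0\ge\Box\langle P\xi,\xi\rangle=\Box\mu-A\mu-\ddot f(\nabla_1W,\nabla_1W)+2f^1\sum_{p\in J}\frac{\mu_p^2}{\kappa_1-\kappa_p}.$$
For distinct eigenvalues, [A, Theorem 5.1] states that
$$\ddot f(B,B)=\sum_{p,q}f^{pq}B_{pp}B_{qq}+2\sum_{p<q}\frac{f^p-f^q}{\kappa_p-\kappa_q}B_{pq}^2.$$
By concavity, the first sum and each term of the second are nonpositive. Dropping terms, and using continuity at repeated eigenvalues, we get
$$\ddot f(\nabla_1W,\nabla_1W)\le2\sum_{p\in J}\frac{f^1-f^p}{\kappa_1-\kappa_p}\mu_p^2.$$
Since $\kappa_1-\kappa_p\le\mu$, the two inequalities give $\Box\mu\le A\mu-2\mu^{-1}\sum_pf^p\mu_p^2$. Therefore
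$$\Box\phi=-\mu^{-2}\Box\mu-2\mu^{-3}\sum_pf^p\mu_p^2\ge-A\phi.\qquad∎$$

The next lemma is a standard quantitative form of Alexandrov's theorem. Write $\hat X=X/|X|$.

**Lemma 4.2.** *Let $M$ be regular with $B_r\subset M\subset B_R$. For $\eta>0$, each of the sets*
$$\{\nu(X):\underline\kappa(X)<\eta\},\qquad\{\hat X:\underline r(X)<\eta\}$$
*has measure at most $C(n,r,R)\,\eta$ in $\mathbb S^n$.*

*Proof.* Let $q$ be either the support function or the gauge function of $M$. It is convex, homogeneous of degree one, and $C$-Lipschitz. For $z\in\mathbb S^n$ put
$$\Theta(z)=\sup_{y\in\mathbb S^n\setminus\{z\}}\frac{q(y)-\langle Dq(z),y\rangle}{|y-z|^2}.$$
The measure $\Delta q$ has mass at most $C$ on $B_{10}$. Let $\mathcal M$ be the Hardy–Littlewood maximal function of its restriction to $B_{10}$.

For $1\le|x|\le2$, the function $v=q-\langle Dq(x),\cdot\rangle$ is convex, nonnegative and zero at $x$. By the divergence theorem, its mean over $\partial B_s(x)$ is at most $Cs^2\mathcal M(x)$ for $s\le8$. Subharmonicity then gives $\sup_{B_s(x)}v\le Cs^2\mathcal M(x)$ for $s\le4$. Hence $\Theta(x/|x|)\le C\mathcal M(x)$, and the weak type $(1,1)$ inequality yields $|\{\Theta>\lambda\}|\le C/\lambda$.

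If $q$ is the support function, the definition of $\Theta$ says that $M$ lies in the ball of radius $2\Theta(\nu)$ centred at $X-2\Theta(\nu)\nu$. So $1/\underline\kappa\le2\Theta(\nu)$.

If $q$ is the gauge function, then $|Dq|\ge1/R$, and for $X,X'\in\partial M$,
$$|Dq(X)|\langle X-X',\nu\rangle=q(X')-\langle Dq(X),X'\rangle\le C\,\Theta(\hat X)|X-X'|^2.$$
So $1/\underline r\le C\Theta(\hat X)$. ∎

## 5. Regularity away from the initial hypersurface

We use the weak Harnack inequality of Krylov and Safonov [KS]; see [KST] for viscosity supersolutions of equations with drift. Applying it along chains of small cylinders gives the following form.

**Weak Harnack inequality.** *Let $O\Subset O'$ be open subsets of $\mathbb S^n$ with $O'$ connected, and let $s_0<s_1<s_2<s_3<s_4$. Let $w\ge0$ be a continuous viscosity supersolution on $O'\times(s_0,s_4)$ of a linear uniformly parabolic equation with bounded coefficients. If $w\ge\eta$ on a subset of $O\times(s_1,s_2)$ of measure at least $\eta>0$, then $w\ge c>0$ on $O\times(s_3,s_4)$. The constant $c$ depends only on the sets, the times, $\eta$, and the ellipticity and coefficient bounds.*

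Let $K$ be a convex body, let $h$ be the support function of $K_t$, and define
$$U_t=\{\nu\in\mathbb S^n:h(\nu,t)<h(\nu,0)\}.$$

**Proposition 5.1.** *If $0<t_0<T$ and $\nu_0\in U_{t_0}$, then near $(\nu_0,t_0)$ the function $h$ is a smooth solution of (2.2), and $D^2h$ has rank $n$.*

*Proof.* Fix $t_1\in(t_0,T)$ and an approximating sequence $M^j$. By (2.8), we can choose the origin so that $B_{2r}\subset M^j_t\subset B_R$ for all $j$ and all $t\le t_1$. The constants below do not depend on $j$.

*Step 1: parallel coordinates.* Let $M$ be a convex body with $B_{2r}\subset M\subset B_R$, and let $\theta\in\mathbb S^n$. Let $Y(\theta)$ be the point of $\partial(M+B_1)$ in direction $\theta$. Let $X(\theta)$ be its nearest point in $M$, and put $\nu(\theta)=Y(\theta)-X(\theta)$.

The map $\theta\mapsto(X,\nu)$ is a homeomorphism onto the set of pairs consisting of a boundary point of $M$ and an outer unit normal there. Nearest point projection is $1$-Lipschitz, so $\nu$ and $\hat X$ are Lipschitz maps of $\mathbb S^n$ onto itself, with constant $C(r,R)$. They depend continuously on $M$ in the uniform norm. We write $\nu(\theta,t),\hat X(\theta,t)$ for these maps when $M=K_t$, and $\nu^j,\hat X^j$ when $M=M_t^j$.

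Along the smooth flow $M^j_t$, the map $Y=X+\nu$ satisfies $\nabla_iY=(1+\kappa_i)e_i$ and $\Box Y=A\nu$. Extend a function $\phi(\theta,t)$ to be homogeneous of degree zero in space. Then
$$\Box\big[\phi(Y,t)\big]=\phi_t-\sum_if^i(1+\kappa_i)^2D^2\phi(Y)(e_i,e_i)+A\langle D\phi(Y),\nu\rangle.\tag{5.1}$$
Suppose $V$ lies between two positive constants. By (2.3), so do $A$ and all the numbers $f^i(1+\kappa_i)^2$, however large or small the individual curvatures are.

Also $1\le|Y|\le R+1$ and $\langle\theta,\nu\rangle\ge1/(R+1)$. So the orthogonal projection from $\nu^\perp$ to $\theta^\perp$ has bounded inverse. Consequently, wherever $V$ is bounded above and below, (5.1) is a uniformly parabolic operator on $\mathbb S^n$ with bounded coefficients.

*Step 2: the open set $\widetilde U=\{\theta:\nu(\theta,t_0)\in U_{t_0}\}$ is connected.* If $\nu\notin U_{t_0}$, then $K_{t_0}$ meets the face of $K$ exposed by $\nu$. By Theorem A(a), that face has dimension at least $m+1\ge2$.

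By the Anderson–Klee theorem [Sc, §2.2], the unit normals exposing faces of dimension at least two form a set of $\sigma$-finite $\mathcal H^{n-2}$ measure. A closed $\mathcal H^{n-1}$-null set does not disconnect $\mathbb S^n$. Hence $U_{t_0}$ is connected.

The map $\nu(\cdot,t_0):\widetilde U\to U_{t_0}$ is a proper continuous surjection. Its fibres are homeomorphic to faces of $K_{t_0}$, so they are connected. A separation of $\widetilde U$ would therefore give a separation of $U_{t_0}$.

*Step 3: positivity on sets of definite measure.* Choose a closed ball $E_1\subset U_{t_0}$ centred at $\nu_0$. Since $K_{t_0}\ne K$, we can also choose a closed ball $E_2\subset\mathbb S^n$ of directions in which $\partial K_{t_0}$ lies in $\operatorname{int}K$. The compact sets
$$\nu(\cdot,t_0)^{-1}(E_1),\qquad\hat X(\cdot,t_0)^{-1}(E_2)$$
lie in $\widetilde U$. By Step 2, there are open sets $O\Subset O'\Subset\widetilde U$ such that $O$ contains both of them and $O'$ is connected.

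Put $I=(t_0-4\tau,t_0+\tau)$. By continuity and uniform convergence, we can choose $\tau>0$ so that $I\Subset(0,t_1)$ and, for all large $j$ and all $t\in I$:

- $h^j(\nu^j,0)-h^j(\nu^j,t)\ge c>0$ on $O'$;
- $\nu^j(\cdot,t)^{-1}(E_1)$ and $\hat X^j(\cdot,t)^{-1}(E_2)$ are contained in $O$.

The first property, with (2.5) and (2.6), gives $1/C\le V\le C$ on $O'\times I$.

By Lemma 4.2 there is a fixed $\eta>0$ with the following property for each such $M^j_t$. At least half of $E_1$ consists of normals at points where $\underline\kappa\ge\eta$, and at least half of $E_2$ consists of directions of points where $\underline r\ge\eta$. Since $\nu^j$ and $\hat X^j$ are uniformly Lipschitz, the second property gives
$$|\{\theta\in O:\underline\kappa\ge\eta\}|\ge c,\qquad|\{\theta\in O:\underline r\ge\eta\}|\ge c\qquad(t\in I).$$

*Step 4: curvature bounds.* By Lemma 4.1, both $\underline\kappa$ and $\underline r$ are nonnegative viscosity supersolutions of $\Box w+Aw=0$. Steps 1 and 3 allow us to apply the weak Harnack inequality on $O'\times I$. It gives $\underline\kappa,\underline r\ge c$ on $O\times(t_0-\tau,t_0+\tau)$.

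By (4.1), the principal curvatures of $M_t^j$ lie in $[c,1/c]$ at all points with normal in $E_1$, for $|t-t_0|<\tau$. There, (2.2) restricted to $\mathbb S^n$ is a concave uniformly parabolic equation with uniformly bounded second derivatives. The Evans–Krylov and Schauder estimates [Li] bound all derivatives of $h^j$ near $(\nu_0,t_0)$. Letting $j\to\infty$ proves the proposition. ∎

## 6. Completion of the proof of Theorem A

**Part (b).** Let $0<t<T$ and $\nu\in U_t$. By Proposition 5.1, the only point of $K_t$ with normal $\nu$ is $x=Dh(\nu,t)$. Near $\nu$, the map $Dh(\cdot,t)$ parametrizes a smooth hypersurface with positive curvatures, which moves smoothly by (1.1). This hypersurface is open in $\partial K_t$ by invariance of domain. In particular, $\nu$ is the only unit normal of $K_t$ at $x$.

If $x$ were in $\partial K$, a unit normal of $K$ at $x$ would also be normal to $K_t$. It would then equal $\nu$, contradicting $\nu\in U_t$. So $x\in\operatorname{int}K$. Conversely, every unit normal of $K_t$ at a point of $\partial K_t\cap\operatorname{int}K$ lies in $U_t$. This proves the first assertion.

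Now let $x\in\partial K_t\cap\partial K$, and let $\nu$ be a unit normal of $K_t$ at $x$. We have just seen that $\nu\notin U_t$. So $\langle x,\nu\rangle=h(\nu,0)$, and $\nu$ is normal to $K$ at $x$. The reverse inclusion of normal cones follows from $K_t\subset K$. ∎

**Part (c).** Since $K_t=\bigcap_{s<t}K_s$, there is a last time at which $K_t$ meets $\partial K$. By (3.2), this time is the maximum $T_*$ of $T(F)$ over proper faces. Clearly $T_*\le T$.

Suppose $T_*=T$. Among the proper faces with $T(F)=T$, choose one of least dimension. Every point of the relative boundary of $F$ lies in a face of smaller dimension. By (3.2) and minimality, $F_T$ lies in the relative interior of $F$. By compactness, so does $F_t$ for some $t\in(0,T)$.

The normal cone of $K$ is the same at all points of the relative interior of $F$. Fix one such point $x_0$ and a point $y\in\operatorname{int}K$. The vector $v=y-x_0$ has negative inner product with every unit vector of this cone. By (b), $v$ lies in the interior of the tangent cone of $K_t$ at each $x\in F_t$. So for each such $x$ we have $x+\varepsilon v\in\operatorname{int}K_t$ when $\varepsilon>0$ is small.

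The sets $\{x\in F_t:x+\varepsilon v\in\operatorname{int}K_t\}$ are open in $F_t$, and by convexity they increase as $\varepsilon$ decreases. By compactness, $F_t+\varepsilon v\subset\operatorname{int}K_t$ for some $\varepsilon>0$. Now (2.7) gives
$$T-t=T(F_t)=T(F_t+\varepsilon v)<T(K_t)=T-t,$$
a contradiction. Hence $T_*<T$.

For $T_*<t<T$, the body $K_t$ misses $\partial K$, so it is regular by (b). For $t<T_*$, take a proper face with $T(F)=T_*$. Then $\partial K_t$ contains $F_t$, and $\dim F_t=\dim F\ge2$ by (2.8) and (a). ∎

**Part (d).** Fix $s\in(T_*,T)$. Since $K_{s+t}=(K_s)_t$, the flow after time $s$ is the classical flow of the regular body $K_s$. Apply [A, Theorem 1.1], noting that $Q_k(1,\dots,1)=(n-k+1)/k$. ∎

## 7. Regularity up to the interface

For a convex body $K\subset\{x_{n+1}\ge0\}$ with flat side $F=K\cap\{x_{n+1}=0\}$, put
$$\varphi(\omega,\rho)=h_K(\omega,-1/\rho),\qquad\omega\in\mathbb S^{n-1},\ \rho>0.$$
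In this section $\nabla$ is the connection of $\mathbb S^{n-1}$.

**Lemma 7.1.** *The flat side $F$ is smooth and nondegenerate if and only if $\varphi$ extends smoothly to $\mathbb S^{n-1}\times[0,\rho_*]$ for some $\rho_*>0$, with $\nabla^2\varphi+\varphi I>0$ and $\varphi_\rho>0$ at $\rho=0$. In that case $|Dg|=1/(2\sqrt{\varphi_\rho})$ on $\Gamma$.*

*Proof.* We have $h_K(z',-\zeta)=|z'|\,\varphi(z'/|z'|,|z'|/\zeta)$. Where $\varphi$ is smooth, the boundary point $(x,u)=Dh_K$ with normal direction $(\omega,-1/\rho)$ is therefore
$$x=\nabla\varphi+(\varphi+\rho\varphi_\rho)\omega,\qquad u=\rho^2\varphi_\rho.\tag{7.1}$$
Also $\varphi\to h_F$ as $\rho\to0$. When $g$ is smooth and $|Dg|>0$, the second fundamental form of $\Gamma$ is $D^2g|_{T\Gamma}/|Dg|$.

Suppose $F$ is smooth and nondegenerate, and consider the map
$$x\mapsto(\omega,\rho)=(Dg/|Dg|,\ 2g|Dg|).$$
On $\Gamma$ its first component is the Gauss map, which is a diffeomorphism. The normal derivative of $\rho$ there is $2|Dg|^2>0$. So the map is a diffeomorphism from an outer collar of $\Gamma$ onto a collar $\mathbb S^{n-1}\times[0,\rho_*]$. Since $Du=\rho\omega$, we have
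$$\varphi=\langle x,\omega\rangle-u/\rho=\langle x,\omega\rangle-g/(2|Dg|),$$
which is smooth up to $\rho=0$. By (7.1), $\varphi_\rho=1/(4|Dg|^2)>0$. Since $F$ is regular, $\nabla^2h_F+h_FI>0$.

Conversely, suppose $\varphi$ has the stated properties. At $\rho=0$, the map $x$ in (7.1) is the inverse Gauss map of the regular body $F$, and $\langle x_\rho,\omega\rangle=2\varphi_\rho>0$. So $x$ is a diffeomorphism onto an outer collar of $\Gamma$. The function $g=\rho\sqrt{\varphi_\rho}$ is smooth there and satisfies $(\star)$. ∎

### Proof of Theorem B

Fix $\tau<T(F)$, and let $\varphi(\omega,\rho,t)$ be the function associated with $K_t$. Let $\varphi_0(\omega,t)$ be the support function of $F_t$. It is smooth on $\mathbb S^{n-1}\times[0,\tau]$ because $F$ is regular. By (3.2) and Dini's theorem,
$$\varphi\to\varphi_0\quad\text{as }\rho\to0,\ \text{uniformly on }\mathbb S^{n-1}\times[0,\tau].\tag{7.2}$$
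For $0<\rho<\rho_*$, the face of $K$ exposed by $(\omega,-1/\rho)$ is a point, so it disappears at once. By Proposition 5.1, $\varphi$ is smooth for $0<\rho<\rho_*$ and $0<t\le\tau$.

Put $s=\log\rho$ and $\gamma=\sqrt{1+\rho^2}$. We compute $D^2h$ at $(\omega,-1/\rho)$ in an orthonormal frame of $T_\omega\mathbb S^{n-1}$ completed by the vector $(\omega,\rho)/\gamma$. Equation (2.2) becomes
$$\varphi_t=G(\mathcal R[\varphi]),\qquad G=-\frac1{Q_m},\qquad\mathcal R[\varphi]=\begin{pmatrix}\nabla^2\varphi+(\varphi+\varphi_s)I&\gamma\nabla\varphi_s\\\gamma(\nabla\varphi_s)^{\mathsf T}&\gamma^2(\varphi_{ss}+\varphi_s)\end{pmatrix}.\tag{7.3}$$
The function $\varphi_0$ also solves (7.3).

Let $\mathcal C=\{\sigma_1>0,\dots,\sigma_m>0\}$ be the Gårding cone of symmetric $n\times n$ matrices. It is open, convex, and stable under adding nonnegative matrices. On $\mathcal C$, the function $G$ is smooth with positive definite derivative, and $G\to-\infty$ at $\partial\mathcal C$ (see [Li, Chapter XV]).

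The matrix $\mathcal R[\varphi_0]=\operatorname{diag}(\nabla^2\varphi_0+\varphi_0I,\,0)$ is nonnegative of rank $n-1\ge m$, so it lies in $\mathcal C$. Fix $d>0$ and a compact convex set $\mathcal K\subset\mathcal C$ containing the $d$-neighbourhood of all these matrices for $t\le\tau$.

*Step 1: a formal solution.* Insert $\sum_{j\ge0}\rho^j\varphi_j(\omega,t)$ into (7.3), using $\partial_s=\rho\partial_\rho$. The derivative $\dot G(\mathcal R[\varphi_0])$ is block diagonal. So for $j\ge1$ the coefficient of $\rho^j$ gives
$$\partial_t\varphi_j=\operatorname{tr}\Big[\dot G(\mathcal R[\varphi_0])\operatorname{diag}\big(\nabla^2\varphi_j+(j+1)\varphi_jI,\ j(j+1)\varphi_j\big)\Big]+S_j.$$
Here $S_j$ is a smooth function determined by $\varphi_0,\dots,\varphi_{j-1}$, and $S_1=0$.

These are linear, strictly parabolic equations on $\mathbb S^{n-1}\times[0,\tau]$. Solve them in turn, taking as initial data the Taylor coefficients of $\varphi(\cdot,\cdot,0)$ at $\rho=0$. By the maximum principle,
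$$\varphi_1>0\qquad\text{on }\mathbb S^{n-1}\times[0,\tau].\tag{7.4}$$
Borel's lemma gives a function $\psi$, smooth on $\mathbb S^{n-1}\times[0,1]\times[0,\tau]$, whose Taylor series at $\rho=0$ is $\sum\rho^j\varphi_j$. Both $\psi_t-G(\mathcal R[\psi])$ and $(\varphi-\psi)|_{t=0}$ vanish to infinite order at $\rho=0$.

*Step 2: for each $l\ge1$ we have $\varphi-\psi=O(\rho^l)$, uniformly for $t\in[0,\tau]$.* Let $\rho_0<\min(1,\rho_*)$ and $0<\varepsilon\le1$. On $0\le\rho\le\rho_0$ consider
$$w=\delta e^{\Lambda t}\big((\rho/\rho_0)^l+\varepsilon\big).$$
The operator $\mathcal R$ is linear, and $|\mathcal R[w]|\le C_lw$ with $C_l$ depending only on $l$ and $n$. Let $C_0$ be a Lipschitz constant for $G$ on $\mathcal K$, and set $\Lambda=C_0C_l+1$. Choose $\delta>0$ with $2C_l\delta e^{\Lambda\tau}<d/2$.

By (7.2) and Step 1, we can then choose $\rho_0$ so small that for $\rho\le\rho_0$,
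$$|\mathcal R[\psi]-\mathcal R[\varphi_0]|<d/2,\qquad|\psi_t-G(\mathcal R[\psi])|\le\delta\rho^l,\qquad|\varphi-\psi|\le\delta,$$
and $|\varphi-\psi|\le\delta\rho^l$ at $t=0$. It follows that $\mathcal R[\psi\pm w]\in\mathcal K$ and
$$\pm\big[(\psi\pm w)_t-G(\mathcal R[\psi\pm w])\big]\ge w-\delta\rho^l>0.\tag{7.5}$$

We have $|\varphi-\psi|<w$ at $t=0$, at $\rho=0$ and at $\rho=\rho_0$. At a first interior contact of $\varphi$ with $\psi+w$ we would have $\mathcal R[\varphi]\le\mathcal R[\psi+w]$ and $\varphi_t\ge(\psi+w)_t$. This contradicts (7.3), (7.5) and the monotonicity of $G$. Contact with $\psi-w$ is excluded in the same way. Letting $\varepsilon\to0$ proves the claim.

*Step 3: derivatives.* We use Y. Wang's parabolic version [W, Theorem 1.1] of Savin's small perturbation theorem:

> Suppose $\mathcal F(D^2v,Dv,v,x,t)$ is nondecreasing in $D^2v$ and vanishes for $v\equiv0$. Suppose that on $\{|D^2v|,|Dv|,|v|<2\delta_0\}$ it is uniformly elliptic and has bounded $C^2$ norm. Then every solution of $v_t=\mathcal F$ on a given parabolic cylinder with $\sup|v|$ sufficiently small has $C^2$ norm at most $\delta_0$, and bounded $C^{2,\alpha}$ norm, on the half-size cylinder. The constants depend only on these data and on $\alpha\in(0,1)$.

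We apply it to $v=\varphi-\varphi_0$, in the variables $(\omega,s,t)$ and a finite atlas of $\mathbb S^{n-1}$. The equation is
$$v_t=G(\mathcal R[\varphi_0]+\mathcal R[v])-G(\mathcal R[\varphi_0]).$$
To make the operator globally defined, replace $G$ by $\max(G,-\lambda)$ on $\mathcal C$ and by $-\lambda$ outside $\mathcal C$. On any given compact cylinder, a large $\lambda$ changes neither the equation satisfied by $v$ nor $G|_{\mathcal K}$. The constants in the theorem do not depend on $\lambda$, and its hypotheses hold uniformly for $s\le0$.

Fix $\tau_1\in(0,\tau)$. By (7.2), the theorem applies on all cylinders of a fixed small size with $s$ sufficiently negative and $t\ge\tau_1/2$. Schauder estimates then bound each derivative of $\varphi$ in $(\omega,s,t)$, uniformly for $s$ sufficiently negative and $t\in[\tau_1,\tau]$. The corresponding derivatives of $\psi$ are bounded as well.

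Interpolating these bounds with Step 2, on boxes of fixed size, shows that every such derivative of $\varphi-\psi$ is $O(e^{ls})$ for every $l$. Since $\partial_\rho=e^{-s}\partial_s$, the function $\varphi-\psi$ extends smoothly to $\rho=0$ and vanishes there to infinite order.

Thus $\varphi$ is smooth in $(\omega,\rho,t)$ up to $\rho=0$ for $0<t\le\tau$, with $\varphi=\varphi_0$ and $\varphi_\rho=\varphi_1$ at $\rho=0$. By Lemma 7.1 and (7.4), the flat side $F_t$ is smooth and nondegenerate. Formula (7.1) gives joint smoothness of $g$ in $(x,t)$. Finally, $|Dg|=1/(2\sqrt{\varphi_1})$ on the interface, and the curvatures of $\partial F_t$ are uniformly positive on $[0,\tau]$. So $(\star)$ holds uniformly on $[0,\tau]$. ∎

### An example with no $C^{1,\alpha}$ regularity

Let $K=B^n\times[0,1]$, where $B^n$ is the closed unit ball. Its only proper faces of codimension less than $k$ are the two end discs. Hence
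$$T_*=\frac{k-1}{2(n-k+1)}.$$
For $0<t<T_*$, the contact set $K_t\cap\partial K$ lies in the relative interiors of these discs. So $\partial K_t$ is $C^1$ by Theorem A(b).

Let $F$ be the bottom disc. Here $\varphi\equiv1$ at $t=0$. The argument up to Step 2 did not use the positivity of $\varphi_\rho$ except in (7.4), and it applies with $\psi=\varphi_0$. It gives $\varphi\le\varphi_0+C\rho^l$ for small $\rho$, for every $l$.

Let $(x,y)\in K_t$ with $a=\operatorname{dist}(x,F_t)>0$ small. Taking $\omega=x/|x|$ gives $y\ge\rho(a-C\rho^l)$. The choice $\rho=(a/2C)^{1/l}$ yields $y\ge c\,a^{1+1/l}$. Since $l$ is arbitrary, $\partial K_t$ is not $C^{1,\alpha}$ at the interface for any $\alpha>0$. In particular, the $C^{1,1}$ conclusion of [CDS] does not extend to general convex initial data.
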